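# A short proof of Button's largeness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Button proved that a group with a deficiency one presentation in which some relator is a commutator is large, unless all its finite quotients are abelian and its abelianisation is $\mathbb Z^2$. We give a self-contained proof of about a page, by counting orbits of an abelian subgroup on cosets. We also give a short proof of his application to mapping tori of free group endomorphisms. This includes a shorter proof of the theorem of Borisov and Sapir on which the application depends.

## 1. Introduction

A group is *large* if some finite index subgroup maps onto a non-abelian free group. A finite presentation has *deficiency one* if it has one more generator than it has relators. The main result of [B1] is the following.

**Theorem A** (Button; [B1, Theorem 5.5], [B2, Theorem 3.6]). *Let $G$ have a deficiency one presentation in which one relator is a commutator $uvu^{-1}v^{-1}$ of arbitrary words $u,v$. Then exactly one of the following holds.*

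1. *$G\cong\mathbb Z^2$.*
2. *$G$ is non-abelian, its abelianisation is $\mathbb Z^2$, and all its finite quotients are abelian.*
3. *$G$ is large.*

Case 2 is called "residually useless with abelianisation $\mathbb Z\times\mathbb Z$" in [B1].

The principal application concerns the mapping torus of an endomorphism $\theta$ of the free group $F=F(x_1,\dots,x_n)$:
$$M(\theta)=\langle x_1,\dots,x_n,t\mid tx_it^{-1}=\theta(x_i),\ 1\le i\le n\rangle .$$

**Theorem B** (Button; [B1, Corollary 5.6], [B2, Corollary 4.6]). *If $M(\theta)$ contains $\mathbb Z^2$, then it is large, or is $\mathbb Z^2$ or the Klein bottle group.*

### Previous proofs

The simplest proofs I know are Button's published ones [B2]. Later work, such as [B4] and [N], quotes Theorem B from there.

Button derives Theorem A from Howie's largeness criterion [Ho], restated in terms of Alexander polynomials. He treats first Betti number at least three, then abelianisations with torsion, and finally abelianisation $\mathbb Z^2$. In the last case he finds a subgroup with extra homology. He then follows the relator through four successive Reidemeister–Schreier rewritings, chosen so that it remains a commutator. For Theorem B he also uses an iterated pull-back of subgroups of $F$, and the Borisov–Sapir theorem [BS] that $M(\theta)$ is residually finite.

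### What is new

The theorems are Button's. The contribution here is to simplify their proofs in three ways.

* **One inequality replaces the case analysis and the rewriting.** Lemma 1 holds in every finite index subgroup, so the form of the relator never needs to be preserved. We apply it twice and then write down a map to a free group (Lemma 2). No Alexander polynomial or external largeness theorem is used.
* **A dimension count replaces the main step of Borisov–Sapir.** Their algebraic dependence argument and estimates in local rings are replaced by the fact that a nilpotent element of a $d$-dimensional algebra has zero $d$-th power (Lemma 3).
* **A formula replaces the pull-back argument.** The invariant subgroup needed for Theorem B is $V\langle w\rangle$, with $V$ fully invariant (Lemma 5).

Several ideas are borrowed. Lemma 1 is an analogue of counting boundary tori in covers of a 3-manifold, as in Cooper–Long–Reid [CLR]. The statement of Lemma 2 is a known form of Howie's criterion; see [L2, Theorem 1.10]. Our direct proof of it combines the cyclic covers of Baumslag–Pride [BP] with the idea of disjoint cocycles used by Lackenby [L1]. The ideal in Lemma 3, its basic properties, and the passage to matrices in Lemma 4 come from [BS].

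## 2. Proof of Theorem A

We write $b_i$ for rational Betti numbers. Let $G$ be as in Theorem A, and let $A=\langle u,v\rangle\le G$. This subgroup is abelian.

**Lemma 1.** *If $H\le G$ has finite index and $A$ has $k$ orbits on the set of cosets $H\backslash G$, then $b_1(H)\ge k+1$.*

*Proof.* Form the presentation 2-complex of $G$, attaching the commutator cell along the unreduced word $uvu^{-1}v^{-1}$. Let $X$ be the cover corresponding to $H$, with vertex set $H\backslash G$. Deficiency one means that both complexes have Euler characteristic $0$. Hence $b_1(H)=1+b_2(X)$.

For a vertex $\omega$, let $u_\omega$ and $v_\omega$ be the 1-chains of the paths from $\omega$ that spell $u$ and $v$. Let $c_\omega$ be the lift of the commutator cell based at $\omega$. Since $\omega uv=\omega vu$,
$$\partial c_\omega=(u_\omega-u_{\omega v})+(v_{\omega u}-v_\omega).$$
Both $u$ and $v$ permute each $A$-orbit $O$, so $\sum_{\omega\in O}c_\omega$ is a 2-cycle. These $k$ non-zero cycles have disjoint supports, and $X$ has no 3-cells. Hence $b_2(X)\ge k$. ∎

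**Lemma 2.** *Let $H$ be finitely presented, let $\chi:H\to\mathbb Z$ be a surjective homomorphism, and put $H_m=\chi^{-1}(m\mathbb Z)$ for $m\ge1$. If $b_1(H_m)$ is unbounded, then some $H_m$ maps onto a non-abelian free group.*

*Proof.* Fix a finite presentation complex of $H$, and let $Y_m$ be its cover corresponding to $H_m$. The vertices of $Y_m$ are $0,\dots,m-1$. For each generator $y$ and vertex $i$ there is an edge $e$ from $i$ to $i'$, where
$$i+\chi(y)=m\,\alpha(e)+i',\qquad 0\le i'<m .$$
This equation also defines an integer $\alpha(e)$, the "carry". Summing it along a closed path that spells $h$ shows that $\alpha$ takes the value $\chi(h)/m$ on that path. So $\alpha$ is a cocycle with non-zero cohomology class.

The cocycle $\alpha$ is non-zero on at most $\sum_y|\chi(y)|$ edges. Let $S$ consist of these edges and all edges that share a 2-cell with one of them. If $\ell$ is the total length of the relators, then
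$$|S|\le C:=(1+\ell^2)\sum_y|\chi(y)|,$$
and $C$ does not depend on $m$.

Choose $m$ with $b_1(H_m)\ge C+2$. Vanishing on $S$ imposes at most $C$ linear conditions on a rational cocycle. The classes of such cocycles therefore form a subspace of $H^1(Y_m;\mathbb Q)$ of dimension at least $2$. Clearing denominators, we obtain an integer cocycle $\beta$ that vanishes on $S$, with $[\alpha]$ and $[\beta]$ linearly independent.

Label each edge $e$ by the element $a^{\alpha(e)}b^{\beta(e)}$ of the free group $F(a,b)$. On the boundary of any 2-cell, one of $\alpha,\beta$ vanishes identically and the other sums to zero. So that boundary has trivial label, and the labelling defines a homomorphism $H_m\to F(a,b)$. Its exponent sums in $a$ and $b$ are the independent classes $[\alpha]$ and $[\beta]$, so its image is not cyclic. A non-cyclic subgroup of a free group is free and non-abelian. ∎

**Proof of Theorem A.** Suppose first that $A$ lies in a proper finite index subgroup $H$ of $G$. Then $A$ fixes the coset $H$, so it has at least two orbits on $H\backslash G$. Lemma 1 gives $b_1(H)\ge3$. Hence there is a surjection $\chi:H\to\mathbb Z$ with $\chi(u)=\chi(v)=0$.

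Now $A$ fixes each of the $m$ cosets $H_mh$ with $h\in H$. Lemma 1, applied to $H_m\le G$, gives $b_1(H_m)\ge m+1$. By Lemma 2, $G$ is large.

Suppose instead that there is no such $H$. Then $A$ maps onto every finite quotient of $G$, since otherwise the preimage of its image would be such an $H$. So every finite quotient of $G$ is abelian and generated by two elements. In particular, $G$ has no quotient $(\mathbb Z/p)^3$. Also $b_1(G)\ge2$ by Lemma 1, so the abelianisation of $G$ is $\mathbb Z^2$. Thus case 1 holds if $G$ is abelian, and case 2 holds if not.

The cases are exclusive because a large group has a non-abelian finite quotient: map a finite index subgroup onto $\mathrm{Sym}(3)$, and factor out the normal core of the kernel. ∎

The proof also gives an exact criterion: *$G$ is large if and only if $u$ and $v$ lie in a common proper subgroup of finite index.*

## 3. Proof of Theorem B

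We use the standard decomposition $M(\theta)=L\rtimes\langle t\rangle$. Here $L$ is the direct limit of $F\xrightarrow{\theta}F\xrightarrow{\theta}\cdots$, and $t$ acts by the map induced by $\theta$.

Restricting $\theta$ to $\theta^k(F)$ changes neither $L$ nor this action. The ranks of the free groups $\theta^k(F)$ are non-increasing, so they are eventually constant. Free groups of finite rank are Hopfian, so $\theta$ is injective on $\theta^k(F)$ for large $k$. **We may therefore assume that $\theta$ is injective.** (This reduction is due to I. Kapovich; see [B1, §4].)

Then $F$ embeds in $M(\theta)$, and $L$ is the ascending union $\bigcup_{i\ge0}t^{-i}Ft^i$. In particular, $L$ is locally free.

To apply Theorem A we need a non-abelian finite quotient and a commutator relator.

### Finite quotients

**Lemma 3** (Borisov–Sapir). *Let $R=\mathbb F_p[z_1,\dots,z_N]$. Let $f=(f_1,\dots,f_N)\in R^N$ be a polynomial map, with $N$-th iterate $f^N$. Suppose that $D\in R$ and $D\circ f^N\ne0$ in $R$. Then there are a power $q$ of $p$, a finite field $\mathbb K\supseteq\mathbb F_p$ and a point $\xi\in\mathbb K^N$ such that*
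$$f(\xi)=(\xi_1^q,\dots,\xi_N^q)\qquad\text{and}\qquad D(\xi)\ne0 .$$

*Proof.* Choose $q$ greater than the degrees of $D\circ f^N$ and of all the $f_i$. Put $h_i=z_i^q-f_i$ and $I=(h_1,\dots,h_N)$.

In multi-index notation, consider the products $z^\mu h^\nu$ with $0\le\mu_i<q$ and $\nu_i\ge0$. Each equals $z^{\mu+q\nu}$ plus terms of lower degree, so they form a basis of $R$. Those with $\nu\ne0$ span $I$. Hence $\dim R/I=q^N$, and $I$ contains no non-zero polynomial of degree less than $q$.

Every $Q\in R$ satisfies $Q^q=Q(z_1^q,\dots,z_N^q)\equiv Q\circ f \pmod I$. Applying this $N$ times gives
$$D^{q^N}\equiv D\circ f^N\not\equiv0\pmod I .$$
Since $\dim R/I=q^N$, it follows that $D$ is not nilpotent in $R/I$. So $D$ lies outside some prime ideal of this finite ring. Let $\mathbb K$ be the quotient by that ideal, and let $\xi_i$ be the image of $z_i$. ∎

**Lemma 4** (Borisov–Sapir). *If $\theta$ is injective, then every $g\in F\setminus\{1\}$ survives in some finite quotient of $M(\theta)$.*

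*Proof.* Let $X=(X_1,\dots,X_n)$ be a tuple of $2\times2$ matrices. For a reduced word $w\in F$, define $w[X]$ by substituting $X_i$ for $x_i$ and the adjugate of $X_i$ for $x_i^{-1}$. In $\mathrm{SL}_2$ and in $\mathrm{PGL}_2$ this is ordinary evaluation of $w$. The formula
$$f(X)=(\theta(x_1)[X],\dots,\theta(x_n)[X])$$
defines a polynomial map over $\mathbb Z$ in $N=4n$ variables.

Choose an embedding $\rho:F\to\mathrm{SL}_2(\mathbb Z)$ and put $B=(\rho(x_i))_i$. Then $f^N(B)=(\rho\theta^N(x_i))_i$. The matrix $g[f^N(B)]=\rho\theta^N(g)$ has infinite order in $\mathrm{SL}_2(\mathbb Z)$, so one of its off-diagonal entries is non-zero. Let $D(X)$ be the corresponding entry of $g[X]$, multiplied by $\prod_i\det X_i$. Then $D(f^N(B))$ is a non-zero integer. Choose a prime $p$ that does not divide it.

Lemma 3, applied modulo $p$, gives a tuple $\xi$ of invertible matrices over a finite field $\mathbb K$ for which $g[\xi]$ is not scalar. This tuple defines a homomorphism $\sigma:F\to\mathrm{PGL}_2(\mathbb K)$ with $\sigma(g)\ne1$. The equation for $f(\xi)$ gives $\sigma\theta=\tau\sigma$, where $\tau$ is the automorphism of $\mathrm{PGL}_2(\mathbb K)$ that raises entries to the $q$-th power. So $t\mapsto\tau$ extends $\sigma$ to a homomorphism from $M(\theta)$ to the finite group $\mathrm{PGL}_2(\mathbb K)\rtimes\langle\tau\rangle$. ∎

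### A commutator relator

**Lemma 5.** *Let $\theta$ be injective. Suppose that $w\in F\setminus\{1\}$ and $s\in Ft^j$, with $j\ge1$, satisfy $sws^{-1}\in\langle w\rangle$. Then $w$ belongs to a basis of a finite index subgroup $\Delta\le F$ with $s\Delta s^{-1}\le\Delta$. The group $P=\langle\Delta,s\rangle$ is the mapping torus of conjugation by $s$ on $\Delta$, and it has finite index in $M(\theta)$.*

*Proof.* We first find a finite index subgroup $E\le F$ containing $w$, such that $w$ belongs to a basis of every subgroup between $\langle w\rangle$ and $E$. This is the cyclic case of M. Hall's classical argument.

The assertion is invariant under conjugation, so take $w$ cyclically reduced and draw a cycle that spells it. Each $x_i$ defines a partial injection on the vertices. Extending these to permutations gives a finite cover of the $n$-petalled rose in which $w$ is an embedded loop. Let $E$ be its fundamental group. In the cover for any intermediate subgroup, $w$ is still an embedded loop. A spanning tree containing all but one edge of this loop gives a basis containing $w$.

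Let $V$ be the intersection of the kernels of all homomorphisms $F\to\mathrm{Sym}([F:E])$. It is normal, has finite index, lies in $E$, and is mapped into itself by every endomorphism of $F$. Conjugation by $s$ is such an endomorphism, so $\Delta=V\langle w\rangle$ has the required properties.

The ascending union $L_0=\bigcup_{i\ge0}s^{-i}\Delta s^i$ is the direct limit of $\Delta$ under conjugation by $s$. Since $L_0\le L$, we have $P=L_0\rtimes\langle s\rangle$, which is the stated mapping torus. Since $s^i\in Ft^{ij}$, any finite subset of $L$ lies in a single group $s^{-i}Fs^i=t^{-ij}Ft^{ij}$. Hence $[L:L_0]\le[F:\Delta]$, and $P$ has index at most $j[F:\Delta]$. ∎

**Proof of Theorem B.** A copy of $\mathbb Z^2$ in $M(\theta)$ meets $L$ non-trivially, because $M(\theta)/L\cong\mathbb Z$. It is not contained in $L$, because $L$ is locally free. So there are commuting elements $w\in L\setminus\{1\}$ and $s\in Lt^j$ with $j\ge1$. After conjugating by a high power of $t$, we have $w\in F$ and $s\in Ft^j$.

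If $F$ is cyclic, then $\theta(x_1)=x_1^d$ for some $d$. The relation $sws^{-1}=w$ gives $d^j=1$, so $M(\theta)$ is $\mathbb Z^2$ or the Klein bottle group.

Otherwise, take $\Delta$ and $P$ from Lemma 5. The mapping torus presentation of $P$ has deficiency one and includes the relator $sws^{-1}w^{-1}$. The group $\Delta$ is non-abelian. Applying Lemma 4 to $P$ and a non-trivial commutator in $\Delta$ gives a non-abelian finite quotient of $P$. By Theorem A, $P$ is large, and hence so is $M(\theta)$. ∎

## 4. A complement: Baumslag–Solitar subgroups

Theorems A and B are now proved. The abstract of [B1] announces two further results. One is a partial algorithm for largeness, whose existence already has a very short proof due to I. Kapovich; see [B3, §1]. The other follows from our lemmas.

**Theorem C** ([B1, Theorem 4.9]). *Suppose that $M(\theta)$ contains a Baumslag–Solitar group and has a finite index subgroup $K$ with $b_1(K)\ge2$. Then $M(\theta)$ is large, or is $\mathbb Z^2$ or the Klein bottle group.*

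*Proof.* First, the group $H$ in Lemma 2 is also large if $\dim H^1(H_m;\mathbb F_p)$ is unbounded. Indeed, take $\beta$ to be a mod $p$ cocycle that vanishes on $S$ and whose class is independent of that of $\alpha$ mod $p$. The labelling then gives a homomorphism $H_m\to\mathbb Z*\mathbb Z/p$ whose image is non-cyclic and maps onto $\mathbb Z$. By Kurosh's theorem this image is a free product of copies of $\mathbb Z$ and $\mathbb Z/p$. It therefore maps onto $\mathbb Z*\mathbb Z/p$, which has a free subgroup of rank $p$ and index $p$.

We may assume that $\theta$ is injective and, by Theorem B, that $M(\theta)$ contains no $\mathbb Z^2$. Let $\langle x,y\mid xy^kx^{-1}=y^l\rangle$, with $kl\neq0$, be the given subgroup. Then $k\ne l$, since otherwise $\langle x,y^k\rangle\cong\mathbb Z^2$. So $y\in L$. Also $x\notin L$, since the subgroup is not free. After inverting $x$ if necessary and conjugating, we have $y\in F$ and $x\in Ft^j$ with $j\ge1$.

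Let $w$ generate the maximal cyclic subgroup of $F$ containing $y$. The element $xwx^{-1}\in F$ has a non-trivial power in $\langle w\rangle$, so it lies in $\langle w\rangle$. Replace $w$ by a positive power lying in $K$, and let $s\in K$ be a positive even power of $x$. Then $sws^{-1}=w^d$, where $d$ is a non-zero square. Since there is no $\mathbb Z^2$, we have $d\ge4$. Choose a prime $p$ dividing $d-1$.

Apply Lemma 5, using $E\cap K$ in place of $E$ in its proof. Then $P\le K$, so $b_1(P)\ge2$. As $w$ has finite order in the abelianisation of $P$, some surjection $\chi:P\to\mathbb Z$ kills both $s$ and $w$.

In the associated $m$-fold cyclic cover of the presentation complex of $P$, all edges labelled $s$ or $w$ are loops. So each of the $m$ lifts of the cell $sws^{-1}w^{-d}$ is a cycle mod $p$. The Euler characteristic is zero, so $\dim H^1(\chi^{-1}(m\mathbb Z);\mathbb F_p)\ge m+1$. Thus $P$ is large, and so is $M(\theta)$. ∎
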